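\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\la}{\lambda}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\HH}{\operatorname{H}}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{subsection}

\begin{document}
\title[Minimal Resolutions for Type P Lie Superalgebras]{Minimal Resolutions and
Kazhdan-Lusztig Polynomials for Type P Lie Superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
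\subjclass[2020]{Primary 17B55, 17B10; Secondary 17B56}
\keywords{Periplectic Lie superalgebra, Kac module, minimal resolution, Kazhdan-Lusztig polynomial}

\begin{abstract}
We introduce analogues for the Lie superalgebra $\fp(n)$ of the Kazhdan-Lusztig polynomials of
Grassmannians. They bound the Ext groups between any thick or thin Kac module and any simple module,
and they compute these groups exactly under an explicit condition on weight diagrams. For every
thick Kac module this determines the minimal projective resolution up to terms of lower growth. We
then compute all Ext groups between the members of two large families of simple modules. In
particular, the Ext groups between simple modules in the principal block of $\gl(k|k)$ reappear, in
doubled degrees, for $\fp(2k)$.

We also answer two questions of Boe and Kujawa. We determine exactly when their resolution of a Kac
module is minimal, and we show that for $n\ge 2$ there is no Kazhdan-Lusztig theory in the sense of
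Cline, Parshall and Scott.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\fg$ be a classical Lie superalgebra over $\C$ and let $\F$ be its category of
finite-dimensional integrable modules. For $\fg=\gl(m|n)$ the homological algebra of $\F$ is well
understood. By work of Serganova \cite{Ser} and Brundan \cite{Bru}, the Ext groups between Kac
modules and simple modules are given by Kazhdan-Lusztig polynomials. They satisfy a parity
condition, and this in turn determines all Ext groups between simple modules. By Brundan and
Stroppel \cite{BS2,BS4}, the polynomials are the ones Lascoux and Sch\"utzenberger \cite{LS} computed
for Grassmannians.

Much less is known for the periplectic Lie superalgebra $\fp(n)$. Here $\F$ is a highest weight
category whose standard objects are the thick Kac modules $\Delta(\mu)$ and whose costandard objects
are the thin Kac modules $\nabla(\mu)$. Its decomposition numbers were found in \cite{BDE}. Boe and
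Kujawa \cite{BK} constructed a projective resolution of $\Delta(\mu)$ and showed it grows at the same
rate as the minimal one. They asked in \cite[Section~1.4]{BK} whether it is minimal, and whether $\F$
has a Kazhdan-Lusztig theory in the sense of \cite{CPS}. Later Nehme \cite{Neh} described $\F$ by a
diagram algebra, computed $\Ext^1$ between the simple modules $L(\la)$, and showed that $\F$ has no
Koszul grading in general. Kinley \cite{Kin} has computed the higher Ext groups in a block of
category $\mathcal O$ for $\fp(2)$. The goal of this paper is to compute higher Ext groups into
simple modules in $\F$, for all $n$.

\subsection{Main Results}
The weight diagram of a dominant weight $\la=(\la_1\ge\dots\ge\la_n)$ has a dot at each integer
$\la_i+n-i$. A \emph{run} is a maximal string of adjacent dots, and a \emph{gap} is the string of
empty positions between two consecutive runs. A \emph{segment} is a gap together with the run on its
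left. Set $|\la|=\sum_i\la_i$ and $m=(|\mu|-|\la|)/2$, and define
\begin{equation}\label{E:h}
h^\Delta_{\mu,\la}(u)=\sum_k\dim\Ext^{m-k}_\F(\Delta(\mu),L(\la))\,u^k,\qquad
h^\nabla_{\mu,\la}(u)=\sum_k\dim\Ext^{m-k}_\F(L(\la),\nabla(\mu))\,u^k .
\end{equation}
These polynomials record the minimal projective resolution of $\Delta(\mu)$ and the minimal injective
resolution of $\nabla(\mu)$.

The Lascoux-Sch\"utzenberger polynomials count labellings of cap diagrams. In
Section~\ref{S:labellings} we single out the \emph{admissible} labellings by three parity rules, and
we write $b^\Delta_{\mu,\la}$ and $b^\nabla_{\mu,\la}$ for their generating functions.
Theorem~\ref{T:main} shows that for all $\mu$ and $\la$,
\begin{equation}\label{E:intromain}
b^\Delta_{\mu,\la}-h^\Delta_{\mu,\la}\ \text{ and }\ b^\nabla_{\mu,\la}-h^\nabla_{\mu,\la}
\ \text{ lie in }\ (1+u)\,\Z_{\ge0}[u].
\end{equation}
It also shows that
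\begin{itemize}
\item $h^\Delta_{\mu,\la}=b^\Delta_{\mu,\la}$ if every segment of $\la$ with an odd gap contains an
empty position of $\mu$;
\item $h^\nabla_{\mu,\la}=b^\nabla_{\mu,\la}$ if every segment of $\la$ with an odd run, other than
the leftmost segment, contains a dot of $\mu$.
\end{itemize}
For any fixed $\mu$, the first condition holds for all summands of the minimal resolution of
$\Delta(\mu)$ outside a set of smaller rate of growth (Proposition~\ref{P:generic}). If all $\la_i$
have the same parity, it holds for every $\mu$.

From this we obtain in Theorem~\ref{T:simples} a cancellation-free formula for
$\Ext^\bullet_\F(L(\la),L(\mu))$. It applies, for instance, whenever all runs of $\la$ and all gaps
of $\mu$ are even. One special case connects $\fp(n)$ with the general linear case. For
$\la=(\la_1\ge\dots\ge\la_k)$ let $\la^{(2)}=(2\la_1,2\la_1,\dots,2\la_k,2\la_k)$, and let
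$\mathsf L(\la)$ be the simple module labelled by $\la$ in the principal block of $\gl(k|k)$. By
Theorem~\ref{T:frobenius},
\begin{equation}\label{E:frobenius}
\sum_{d}\dim\Ext^d_{\fp(2k)}\bigl(L(\la^{(2)}),L(\mu^{(2)})\bigr)\,t^d
=\sum_d\dim\Ext^d_{\gl(k|k)}\bigl(\mathsf L(\la),\mathsf L(\mu)\bigr)\,t^{2d},
\end{equation}
where on each side Ext is taken in the corresponding category $\F$.

Finally, we answer the two questions of Boe and Kujawa. By Theorem~\ref{T:minimal}, their resolution
of $\Delta(\mu)$ fails to be minimal precisely when the diagram of $\mu$ has three adjacent dots with
two further adjacent dots somewhere to their right. So it is always minimal if $n\le4$, and it is not
minimal for $\mu=0$ if $n\ge5$. By Theorem~\ref{T:noKL}, no length function gives $\F$ a
Kazhdan-Lusztig theory when $n\ge2$.

\subsection{Overview}
Section~\ref{S:prelim} fixes notation. In Section~\ref{S:recursion} we use translation functors to
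compare Ext groups for $\fp(n)$ and $\fp(n-1)$. For thick Kac modules the short exact sequences are
those used in the algorithm of \cite{BK}, which goes back to \cite{Bru}. Lowering the rank allows us
to use them at any place in the diagram. Although no duality of $\F$ exchanges thick and thin Kac
modules, their recursions are exchanged by reflecting the diagram and interchanging dots with empty
positions. In Section~\ref{S:labellings} we treat both recursions at once, by an induction modelled
on \cite{LS} and \cite[Section~5]{BS2}. Section~\ref{S:simples} concerns simple modules, and
Section~\ref{S:minimality} concerns the questions of Boe and Kujawa.

\subsection{Additional Questions}
We do not obtain an exact formula for every pair of weights. The bound \eqref{E:intromain} always
gives the correct Euler characteristic, but it can be strict (Example~\ref{X:examples}(3)). It would
be interesting to describe the remaining cancellations.

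The equality \eqref{E:frobenius} resembles the quantum Frobenius map at a fourth root of unity. This
is the parameter of the Temperley-Lieb action in \cite{BDE}, and partitions of the form $\la^{(2)}$
also appear in the categorification of Ellis and Qi \cite{EQ} at that parameter. We do not know
whether \eqref{E:frobenius} comes from an isomorphism of Ext algebras.

\section{Preliminaries}\label{S:prelim}

\subsection{The Lie Superalgebra of type P}
We follow the conventions of \cite{BDE,BK}. Let $\fg=\fp(n)$ consist of the matrices
$\left(\begin{smallmatrix}A&B\\C&-A^t\end{smallmatrix}\right)$ in $\gl(n|n)$ with $B$ symmetric and
$C$ skew-symmetric. The blocks $C$, $A$, $B$ give a grading $\fg=\fg_{-1}\oplus\fg_0\oplus\fg_1$, with
$\fg_0\cong\gl(n)$, $\fg_1\cong S^2(\C^n)$ and $\fg_{-1}^*\cong\Lambda^2(\C^n)$. We allow $n=0$. Let
$X_n^+$ be the set of weakly decreasing $n$-tuples of integers, and let $L_0(\mu)$ be the simple
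$\fg_0$-module of highest weight $\mu\in X_n^+$.

\subsection{Categories and Modules}
Let $\F$ be the category of finite-dimensional $\fg$-modules on which the action of $\fg_0$
integrates to $GL(n)$. We identify a module with its parity shift. All Hom and Ext groups are taken
in $\F$ and include both parities. The thick and thin Kac modules are
\[
\Delta(\mu)=\operatorname{Ind}_{\fg_0\oplus\fg_{-1}}^{\fg}L_0(\mu),\qquad
\nabla(\mu)=\operatorname{Coind}_{\fg_0\oplus\fg_1}^{\fg}L_0(\mu).
\]
Up to a scalar there is a unique nonzero map $\Delta(\mu)\to\nabla(\mu)$. Its image is the simple
module $L(\mu)$, and $L(\mu)^{\fg_{-1}}=L_0(\mu)$ \cite[Section~3]{BDE}. We write $P(\mu)$ for the
projective cover of $L(\mu)$.

By \cite[Theorem~2.5.1]{BKN}, Ext in $\F$ is relative Lie superalgebra cohomology for the pair
$(\fg,\fg_0)$. Frobenius reciprocity gives
\begin{equation}\label{E:shapiro}
\begin{aligned}
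\Ext^d(\Delta(\mu),M)&\cong\Hom_{\fg_0}\bigl(L_0(\mu),\HH^d(\fg_{-1},M)\bigr),\\
\Ext^d(M,\nabla(\mu))&\cong\Hom_{\fg_0}\bigl(\HH_d(\fg_1,M),L_0(\mu)\bigr).
\end{aligned}
\end{equation}
The cohomology and homology here are computed by the Koszul complexes
$S^\bullet(\fg_{-1}^*)\otimes M$ and $S^\bullet(\fg_1)\otimes M$.

\subsection{Weights and Weight Diagrams}
We identify $\mu\in X_n^+$ with its diagram, and write $\mu=[a_1,\dots,a_n]$ if the dots are at
$a_1<\dots<a_n$. We also read the diagram as a word, with $1$ for a dot and $0$ for an empty
position. Tensoring with a one-dimensional module translates all diagrams by the same amount and
does not change Ext groups.

As in \cite{BK}, a dot at $j$ is \emph{left-isolated} if $j-1$ is empty, and \emph{isolated} if
$j+1$ is empty as well. For $\gamma\in X^+_{n-1}$ define $\gamma^{[j]}\in X_n^+$ by moving all letters
at positions $\ge j-1$ two steps to the right and writing $01$ at positions $j-1,j$. The map
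$\gamma\mapsto\gamma^{[j]}$ is a bijection onto the weights with a left-isolated dot at $j$.

\begin{lemma}\label{L:basic}
Let $\mu,\la\in X_n^+$ and $m=(|\mu|-|\la|)/2$. Let $E^d(\mu,\la)$ denote either
$\Ext^d(\Delta(\mu),L(\la))$ or $\Ext^d(L(\la),\nabla(\mu))$.
\begin{enumerate}
\item If $E^d(\mu,\la)\neq0$, then $\mu_i\ge\la_i$ for all $i$ and $m-d\in\Z_{\ge0}$. Moreover,
$E^0(\la,\la)=\C$.
\item If $\mu_n=\la_n$, then $E^d(\mu,\la)\cong E^d(\mu^\circ,\la^\circ)$, where
$\mu^\circ,\la^\circ\in X_{n-1}^+$ are obtained by omitting the last entry. In other words, a common
leftmost dot may be erased.
\end{enumerate}
\end{lemma}

\begin{proof}
As a $\fg_0$-module, $L(\la)$ is a quotient of $\Lambda^\bullet(\fg_1)\otimes L_0(\la)$. Both $\fg_1$
and $\fg_{-1}^*$ are polynomial representations of degree two. So (1) follows from
\eqref{E:shapiro} and the Pieri rule.

For (2) let $a=\la_n$. Suppose all weights of a $\fg_0$-module $M$ have last entry at least $a$, and
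let $M^a$ be the sum of the weight spaces with last entry $a$. Then $L_0(\nu)^a$ is the
$\gl(n-1)$-module $L_0(\nu^\circ)$ if $\nu_n=a$, and is zero if $\nu_n>a$. Hence
$[M:L_0(\mu)]=[M^a:L_0(\mu^\circ)]$.

The root vectors of $\fg_1$ outside $\fp(n-1)$ raise the last entry of a weight, and those of
$\fg_{-1}$ lower it. So the $\fp(n-1)$-module $L(\la)^a$ is generated by $L_0(\la)^a$. Also, any vector
of $L(\la)^a$ killed by $\fp(n-1)_{-1}$ is killed by $\fg_{-1}$, and so lies in $L_0(\la)^a$. Therefore
$L(\la)^a\cong L(\la^\circ)$. It follows that the exact functor $M\mapsto M^a$ takes the two Koszul
complexes of $L(\la)$ to those of $L(\la^\circ)$. Now apply \eqref{E:shapiro}.
\end{proof}

In particular, the expressions in \eqref{E:h} lie in $\Z_{\ge0}[u]$. They are zero if $m\notin\Z$.
For polynomials $f,g$ we write
\[
f\preceq g\quad\text{if}\quad g-f\in(1+u)\,\Z_{\ge0}[u].
\]
This relation is transitive and is compatible with sums and with multiplication by $u$. If
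$f\in\Z_{\ge0}[u]$, $f\preceq g$, and no two consecutive coefficients of $g$ are both nonzero, then
$f=g$.

\section{A Recursion for Extensions}\label{S:recursion}

\subsection{Translation Functors}
Let $\Theta_i$, $i\in\Z$, be the exact translation functors of \cite{BDE}. We need the following
facts from \cite[Sections~4.4, 5.2 and 7.2, Corollary~8.2.2]{BDE}; see also
\cite[Section~3.1]{BK}. In each formula the diagrams agree outside the letters shown.

\begin{theorem}\label{T:translation}
\leavevmode
\begin{enumerate}
\item $\Theta_{i+1}$ is left adjoint to $\Theta_i$. Hence
$\Ext^\bullet(\Theta_{i+1}M,N)\cong\Ext^\bullet(M,\Theta_iN)$.
\item Show the letters at $i-2,i-1,i$. Then $\Theta_i\Delta(100)\cong\Theta_i\Delta(001)\cong\Delta(010)$,
and there is an exact sequence $0\to\Delta(110)\to\Theta_i\Delta(101)\to\Delta(011)\to0$. If $\mu$ has a
dot at $i-1$, then $\Theta_i\Delta(\mu)=0$.
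\item Show the letters at $i-1,i,i+1$. Then $\Theta_i\nabla(011)\cong\nabla(101)$, and there is an exact
sequence $0\to\nabla(001)\to\Theta_i\nabla(010)\to\nabla(100)\to0$. If $\mu$ has no dot at $i$, then
$\Theta_i\nabla(\mu)=0$.
\item $\Theta_{j+2}P(\gamma^{[j]})\cong P(\gamma^{[j+1]})$ for all $\gamma\in X_{n-1}^+$.
\item $\Theta_jL(\la)=0$ unless $\la$ has a left-isolated dot at $j$.
\end{enumerate}
\end{theorem}

\subsection{Lowering the Rank}
Fix $\gamma\in X_{n-1}^+$. Let $\gamma^{\langle j\rangle}$ be defined like $\gamma^{[j]}$, but with
$10$ in place of $01$. Set
\[
X_j=\Theta_{j+1}\Delta(\gamma^{\langle j\rangle}),\qquad Y_j=\Theta_{j-1}\nabla(\gamma^{[j-1]}).
\]
Let $\mu=\gamma^{[j]}$. By Theorem~\ref{T:translation}(2), $X_j\cong\Delta(\mu)$ if $\mu$ has no dot at
$j+1$. Otherwise there is an exact sequence
\begin{equation}\label{E:sesthick}
0\to\Delta(\mu')\to X_j\to\Delta(\mu)\to0,
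\end{equation}
where $\mu'$ is obtained by moving the dot at $j+1$ to $j-1$. Similarly, $Y_j\cong\nabla(\mu)$ if $\mu$
has a dot at $j-2$. Otherwise there is an exact sequence
\begin{equation}\label{E:sesthin}
0\to\nabla(\mu)\to Y_j\to\nabla(\mu'')\to0,
\end{equation}
where $\mu''$ is obtained by moving the dot at $j$ to $j-2$.

\begin{lemma}\label{L:rank}
If $\la$ has no left-isolated dot at $j$, then $\Ext^\bullet(X_j,L(\la))=\Ext^\bullet(L(\la),Y_j)=0$.
If $\la=\delta^{[j]}$, then
\[
\Ext^\bullet(X_j,L(\la))\cong\Ext^\bullet(\Delta(\gamma),L(\delta)),\qquad
\Ext^\bullet(L(\la),Y_j)\cong\Ext^\bullet(L(\delta),\nabla(\gamma)).
\]
\end{lemma}

\begin{proof}
The first claim follows from parts (1) and (5) of Theorem~\ref{T:translation}.

One Kac subquotient of $X_j$ is $\Delta(\gamma^{\langle j+1\rangle})$. The other, if present, has a
dot at $j+1$ and is killed by $\Theta_{j+2}$. Thus $X_{j+1}\cong\Theta_{j+2}X_j$. Likewise $\Theta_j$
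kills $\nabla(\mu'')$, so $Y_{j+1}\cong\Theta_jY_j$. Setting $M=\Theta_{j+1}L(\delta^{[j+1]})$, we get
\[
\Ext^\bullet(X_{j+1},L(\delta^{[j+1]}))\cong\Ext^\bullet(X_j,M),\qquad
\Ext^\bullet(L(\delta^{[j+1]}),Y_{j+1})\cong\Ext^\bullet(M,Y_j).
\]
By parts (1) and (4) of Theorem~\ref{T:translation}, for $\eta\in X_{n-1}^+$ we have
\[
[M:L(\eta^{[j]})]=\dim\Hom\bigl(P(\eta^{[j+1]}),L(\delta^{[j+1]})\bigr).
\]
So $L(\delta^{[j]})$ occurs once in $M$, and no other composition factor has a left-isolated dot at
$j$. By the first claim we may replace $M$ by $L(\delta^{[j]})$ in both Ext groups. Hence the groups
$\Ext^\bullet(X_j,L(\delta^{[j]}))$ and $\Ext^\bullet(L(\delta^{[j]}),Y_j)$ do not depend on $j$.

Now take $j\ll0$. Then $X_j\cong\Delta(\gamma^{[j]})$. By Lemma~\ref{L:basic}(1),
$\Ext^\bullet(L(\delta^{[j]}),\nabla(\mu''))=0$, so we may replace $Y_j$ by $\nabla(\gamma^{[j]})$.
Both $\gamma^{[j]}$ and $\delta^{[j]}$ have their leftmost dot at $j$, and Lemma~\ref{L:basic}(2)
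finishes the proof.
\end{proof}

\begin{theorem}\label{T:recursion}
Let $\mu=\gamma^{[j]}$ and $\la\in X_n^+$. Let $c$ be the number of dots of $\la$ to the left of $j$
minus the number of dots of $\mu$ to the left of $j$. For $*\in\{\Delta,\nabla\}$ set
$\bar h^*=u^ch^*_{\gamma,\delta}$ if $\la=\delta^{[j]}$, and set $\bar h^*=0$ if $\la$ is not of this
form.
\begin{enumerate}
\item If $\mu$ has no dot at $j+1$, then $h^\Delta_{\mu,\la}=\bar h^\Delta$. Otherwise
$h^\Delta_{\mu,\la}\preceq h^\Delta_{\mu',\la}+\bar h^\Delta$.
\item If $\mu$ has a dot at $j-2$, then $h^\nabla_{\mu,\la}=\bar h^\nabla$. Otherwise
$h^\nabla_{\mu,\la}\preceq h^\nabla_{\mu'',\la}+\bar h^\nabla$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $L=L(\la)$. If $\la=\delta^{[j]}$, then $|\mu|-|\la|=|\gamma|-|\delta|+2c$. So by
Lemma~\ref{L:rank}, in all cases $\bar h^\Delta=\sum_k\dim\Ext^{m-k}(X_j,L)u^k$. This proves the
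equality in (1). For the inequality use the long exact sequence of \eqref{E:sesthick},
\[
\cdots\to\Ext^{d-1}(\Delta(\mu'),L)\to\Ext^d(\Delta(\mu),L)\to\Ext^d(X_j,L)
\xrightarrow{\ \partial_d\ }\Ext^d(\Delta(\mu'),L)\to\cdots.
\]
Since $|\mu'|=|\mu|-2$, it gives
\[
h^\Delta_{\mu',\la}+\bar h^\Delta-h^\Delta_{\mu,\la}=(1+u)\sum_d\operatorname{rank}(\partial_d)\,u^{m-1-d}.
\]
Only nonnegative exponents occur, by Lemma~\ref{L:basic}(1). Part (2) follows in the same way from
\eqref{E:sesthin}.
\end{proof}

\subsection{A Vanishing Result}

\begin{lemma}\label{L:vanishing}
If $\la$ has left-isolated dots at $j-1$ and $j+1$, and $\mu$ has a dot at $j$, then
$\Ext^\bullet(\Delta(\mu),L(\la))=0$.
\end{lemma}

\begin{proof}
Let $\nu$ be obtained from $\la$ by moving the dot at $j-1$ to $j$. By Theorem~\ref{T:translation},
$\Theta_j\Delta(\nu)\cong\Delta(\la)$, $\Theta_j\nabla(\nu)\cong\nabla(\la)$, and
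$\Hom(P(\la),\Theta_jL(\nu))\cong\Hom(P(\nu),L(\nu))\neq0$. So $\Theta_jL(\nu)$ is the image of a
nonzero map $\Delta(\la)\to\nabla(\la)$; that is, $\Theta_jL(\nu)\cong L(\la)$. The result follows by
adjunction, because $\Theta_{j+1}\Delta(\mu)=0$.
\end{proof}

\section{Admissible Labellings}\label{S:labellings}

\subsection{Caps and Labellings}\label{SS:caps}
By a \emph{pair of words} $(\beta,\alpha)$ we mean two finite words in $0$ and $1$ with the same
length and the same number of $1$'s. For a position $p$, let $z_\alpha(p)$ be the number of $0$'s of
$\alpha$ strictly to the left of $p$. The \emph{capacity} at $p$ is
\[
c(p)=z_\beta(p)-z_\alpha(p).
\]

Working from left to right, join each $1$ of $\alpha$ by a \emph{cap} to the nearest unused $0$ on its
left, borrowing extra $0$'s from the left of the word when necessary. These are the cap diagrams used
for $\fp(n)$ in \cite{ES}. We identify a cap with the position $x$ of its right end, and we write
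\begin{itemize}
\item $|x|$ for the number of caps inside $x$, including $x$;
\item $x^+$ for the smallest cap strictly containing $x$, if there is one;
\item $x^-$ for the last $1$ of $\alpha$ before the left end of $x$, if there is one.
\end{itemize}
A cap with $|x|=1$ is a \emph{leaf}. The leaves $j_1<\dots<j_r$ are the first letters of the runs of
$1$'s in $\alpha$. Let $B_i$ be the interval of positions from $j_i$ to $j_{i+1}-1$, or to the end of
the word if $i=r$.

A \emph{labelling} is a function $\phi$ from the caps to $\Z_{\ge0}$ such that
$\phi(x^+)\le\phi(x)$ for all caps $x$, and $\phi(x)\le c(x)$ for all leaves $x$. Here $\phi(x^+)$
means $0$ if $x^+$ does not exist. Put $|\phi|=\sum_x\phi(x)$. The sum
\[
P_{\beta,\alpha}(q)=\sum_\phi q^{|\phi|}
\]
over all labellings is the polynomial of Lascoux and Sch\"utzenberger \cite{LS}. Note that
$c(j_1)\le0$. So a labelling vanishes on all caps containing $j_1$, and these are exactly the caps
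$x$ for which $x^-$ does not exist.

\begin{defn}\label{D:admissible}
Given a labelling $\phi$, set $s(x)=\phi(x)+z_\alpha(x)$. When $x^-$ exists, set
$\tau(x)=s(x)+s(x^-)+|x|$. We call $\phi$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(L1)] For each $i$, the numbers $s(x)$ for caps $x\in B_i$, and the numbers $z_\beta(p)$ for
$1$'s $p\in B_i$ of $\beta$, all have the same parity.
\item[(L2)] If $\tau(x)$ is odd, then $\phi(x)=\phi(x^+)$.
\item[(L3)] If $\tau(x)$ is even and $x$ is a leaf, then $\phi(x)=c(x)$.
\end{enumerate}
Let $b_{\beta,\alpha}(u)=\sum u^{|\phi|}$, summed over the admissible labellings.
\end{defn}

We write $s_i\in\Z/2$ for the common parity in (L1). For a leaf $x=j_i$ with $i\ge2$ we have
$x^-\in B_{i-1}$, so
\begin{equation}\label{E:tau}
\tau(j_i)\text{ is odd}\iff s_{i-1}=s_i.
\end{equation}

\subsection{Solving the Recursion}
Suppose $\beta$ has the letters $01$ at positions $p-1,p$. If $\beta$ has a $0$ at $p-2$, let $\beta'$ be
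obtained by moving the $1$ from $p$ to $p-2$. If $p$ is a leaf, let $\bar\beta$ and $\bar\alpha$ be
obtained by deleting positions $p-1,p$ from both words. A term involving an undefined word is taken to
be zero.

\begin{prop}\label{P:combinatorial}
Suppose polynomials $h_{\beta,\alpha}\in\Z_{\ge0}[u]$ are given for all pairs of words, such that:
\begin{enumerate}
\item[(H1)] $h_{\alpha,\alpha}=1$, and $h_{\beta,\alpha}=0$ if some capacity is negative;
\item[(H2)] $h_{\beta,\alpha}\preceq h_{\beta',\alpha}+u^{c(p)}h_{\bar\beta,\bar\alpha}$ whenever $\beta$
has $01$ at $p-1,p$.
\end{enumerate}
Then $h_{\beta,\alpha}\preceq b_{\beta,\alpha}$ for all pairs of words.
\end{prop}

\begin{proof}
We use induction on the length of the words, and then on the sum of the positions of the $1$'s of
$\beta$. If $\beta=\alpha$, both polynomials equal $1$. If a leaf has negative capacity, both are zero.
So assume $\beta\ne\alpha$ and $c_i:=c(j_i)\ge0$ for all $i$. Then $c_1=0$ and each $1$ of $\beta$ lies in
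some $B_i$. It suffices to find one position $p$ as in (H2) for which
\begin{equation}\label{E:goal}
b_{\beta,\alpha}=b_{\beta',\alpha}+u^{c(p)}b_{\bar\beta,\bar\alpha}.
\end{equation}
All congruences below are modulo $2$. We use two observations repeatedly. Moving a $1$ from $p$ to
$p-2$ does not change the parity of the number of $0$'s to the left of any $1$. If instead $\beta$ has
a $1$ at $p-2$, then $z_\beta(p-2)\not\equiv z_\beta(p)$.

\medskip
\noindent\textbf{Case 1:} \emph{$\beta$ has $01$ at $p-1,p$ for some $p$ which is not a leaf.}

Let $p\in B_i$ and $x=j_i$. We show that $\beta$ and $\beta'$ have the same admissible labellings, and
that $\beta$ has none if $\beta'$ is undefined. If $p-2\in B_i$, this follows from the two observations.

Otherwise $p=x+1$, so $z_\beta(p)=z_\alpha(x)+c_i+1$. Thus (L1) for $\beta$ forces
$\phi(x)\not\equiv c_i$. If $i=1$ this is impossible, and $\beta'$ is either undefined or has negative
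capacity at $x$. So let $i\ge2$. If $\phi$ is admissible for $\beta$, then $\phi(x)<c_i$. By (L3) and
\eqref{E:tau}, $s_{i-1}=s_i\equiv z_\beta(p)$. Since $p-2\in B_{i-1}$, the observations show that $\beta'$
is defined and that $\phi$ is admissible for it.

Conversely, let $\phi$ be admissible for $\beta'$. The capacity at $x$ is now $c_i-1$, and
$s_{i-1}\equiv z_\beta(p)$. If $\tau(x)$ were even, then (L3) would give $\phi(x)=c_i-1$ and so
$s_i\equiv z_\beta(p)$, contradicting \eqref{E:tau}. Hence $\tau(x)$ is odd and $s_i\equiv z_\beta(p)$.
So $\phi$ is admissible for $\beta$.

\medskip
\noindent\textbf{Case 2:} \emph{There is no such $p$.}

Now the $1$'s of $\beta$ in $B_i$ fill an initial interval of $B_i$, say of length $a_i\ge0$. Let
$\ell_i$ be the length of the $i$th run of $\alpha$. Then $c_{i+1}=c_i+\ell_i-a_i$, where $c_{r+1}=0$.
Since $\beta\neq\alpha$, the number $c=\max_ic_i$ is positive. Let $i$ be the \emph{largest} index with
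$c_i=c$, and let $x=j_i$. Then $i\ge2$, $a_{i-1}\le\ell_{i-1}$ and $a_i>\ell_i$. Hence $\beta$ has the
letters $011$ at $x-1,x,x+1$. We prove \eqref{E:goal} for $p=x$ by means of two claims.

\medskip
\noindent\textbf{Claim 1:} The admissible labellings for $(\beta,\alpha)$ with $\phi(x)<c$ are exactly
the admissible labellings for $(\beta',\alpha)$.

\smallskip
If $\phi(x)<c$, then $s_{i-1}=s_i\equiv z_\beta(x)$ by (L3) and \eqref{E:tau}. As $x-2\in B_{i-1}$, the
word $\beta'$ is defined and $\phi$ is admissible for it. Conversely, $\beta'$ has $1$'s at
$x-2\in B_{i-1}$ and at $x+1\in B_i$. So an admissible labelling for $\beta'$ has
$s_{i-1}=s_i\equiv z_\beta(x)$ and $\phi(x)\le c-1$. In particular $\tau(x)$ is odd, and the labelling
is admissible for $\beta$.

\medskip
\noindent\textbf{Claim 2:} A function $\phi$ on the caps with $\phi(x)=c$ is an admissible labelling for
$(\beta,\alpha)$ if and only if its restriction $\psi$ to the other caps is an admissible labelling for
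$(\bar\beta,\bar\alpha)$.

\smallskip
Here $s(x)=z_\beta(x)=z_\beta(x+1)$. The deletion lowers $s$ and $z_\beta$ by one at all positions to
the right of $x$, and it lowers $|w|$ by one for all caps $w$ containing $x$. It does not change the
capacities of the other leaves. So for $w\neq x$ the parity of $\tau(w)$ is unchanged, unless
$w^-=x$. In that case $w^-$ becomes $x^-$, and the parity is unchanged provided $\tau(x)$ is even.

Suppose first that $y=x^+$ exists and $|y|=2$. Then $y=x+1$, no cap has $w^-=x$, and $y$ becomes a leaf
of capacity $c$. Since $\beta$ has a $1$ at $x+1$, condition (L1) for $\phi$ is equivalent to (L1) for
$\psi$. Given (L1), we have $\tau(y)\equiv\tau(x)+1$. The remaining conditions at $x$ say that
$\phi(y)\le c$, with equality if $\tau(x)$ is odd. These are precisely the capacity bound and (L3) for
the new leaf $y$. This proves the claim in this situation.

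In every other situation the deletion creates no new leaf, and $B_{i-1}$ merges with $B_i$. So (L1)
for $\psi$ is equivalent to (L1) for $\phi$ together with $s_{i-1}\neq s_i$, that is, with $\tau(x)$
even. When $\tau(x)$ is even, (L2) and (L3) hold at $x$. The inequality $\phi(x^+)\le c$ follows from
the conditions on $\psi$, because $x^+$, if it exists, contains another leaf. Thus $\psi$ is admissible
if and only if $\phi$ is admissible and $\tau(x)$ is even.

It remains to rule out an admissible $\phi$ with $\phi(x)=c$ and $\tau(x)$ odd. By (L2), $y=x^+$ would
exist and have label $c$. Every cap inside $y$ would then have label $c$, as no leaf has larger
capacity. By the choice of $i$, no leaf to the right of $x$ lies inside $y$. Since $|y|>2$, it follows
that $x^-=x-2$ is a cap inside $y$. But then $s(x)=s(x^-)+1$, so $\tau(x)$ is even. This contradiction
proves Claim 2, and \eqref{E:goal} follows.
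\end{proof}

\subsection{Extensions Between Kac Modules and Simple Modules}
Given $\mu,\la\in X_n^+$, choose a finite interval containing all their dots, and read $\mu$ and $\la$
as words on this interval. For a word $\alpha$, let $\alpha^\vee$ be obtained by reversing it and
interchanging $0$ and $1$. Set
\[
b^\nabla_{\mu,\la}=b_{\mu,\la},\qquad b^\Delta_{\mu,\la}=b_{\mu^\vee,\la^\vee}.
\]
The following theorem holds for every choice of interval.

\begin{theorem}\label{T:main}
For all $\mu,\la\in X_n^+$ we have $h^\Delta_{\mu,\la}\preceq b^\Delta_{\mu,\la}$ and
$h^\nabla_{\mu,\la}\preceq b^\nabla_{\mu,\la}$. Moreover:
\begin{enumerate}
\item if every segment of $\la$ with an odd gap contains an empty position of $\mu$, then
$h^\Delta_{\mu,\la}=b^\Delta_{\mu,\la}$;
\item if every segment of $\la$ with an odd run, other than the leftmost segment, contains a dot of
$\mu$, then $h^\nabla_{\mu,\la}=b^\nabla_{\mu,\la}$.
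\end{enumerate}
In both cases the Ext groups in question are concentrated in degrees of one parity.
\end{theorem}

\begin{proof}
Every pair of words has the form $(\mu,\la)$, and also the form $(\mu^\vee,\la^\vee)$, for weights
which are unique up to a common translation. We apply Proposition~\ref{P:combinatorial} to the two
families $h_{\mu,\la}=h^\nabla_{\mu,\la}$ and $h_{\mu^\vee,\la^\vee}=h^\Delta_{\mu,\la}$. In either
case a negative capacity implies $\mu_i<\la_i$ for some $i$. So (H1) follows from
Lemma~\ref{L:basic}(1).

For the first family, (H2) is Theorem~\ref{T:recursion}(2). Note that if $j-2$ lies outside the
interval, then $h^\nabla_{\mu'',\la}=0$ by Lemma~\ref{L:basic}(1). For the second family, observe that
$\vee$ preserves factors $01$, as well as the capacity at a factor $01$ common to both words. It takes
$011$, $110$, $010$ to $001$, $100$, $101$, respectively. So (H2) is Theorem~\ref{T:recursion}(1). This
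proves both inequalities.

Now let $\phi$ be admissible for a pair $(\beta,\alpha)$. The labels on the first run of $\alpha$ are
zero, and by (L1) those on the $i$th run have the parity of $s_i+z_\alpha(j_i)$. Hence
\begin{equation}\label{E:parity}
|\phi|\equiv\sum_{i\ge2,\ \ell_i\text{ odd}}\bigl(s_i+z_\alpha(j_i)\bigr)\pmod2,
\end{equation}
where $\ell_i$ is the length of the $i$th run. If $B_i$ contains a $1$ of $\beta$, then $s_i$ does not
depend on $\phi$. This is automatic for $i=r$, since $c(j_r)\ge0$. For $1<i<r$, the interval $B_i$ is a
segment of $\la$, and $\ell_i$ is the length of its gap if $\alpha=\la^\vee$ and of its run if
$\alpha=\la$. So under the hypothesis of (1) or (2) the parity of $|\phi|$ is constant. This forces
equality.
\end{proof}

\begin{example}\label{X:examples}
(1) Let $\mu=[0,1,2,3,8,9,10,11]$ and $\la=[-4,-3,0,1,4,5,8,9]$, as in \cite[Example~3.5.4(2)]{BK}. All
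gaps of $\la$ are even, $m=12$, and $b^\Delta_{\mu,\la}=(1+u^4)^2$. So $P(\la)$ occurs in the minimal
resolution of $\Delta(\mu)$ once in degree $4$, twice in degree $8$, and once in degree $12$.

(2) Let $\mu=[3,4,5,6,7,8]$ and $\la=[0,1,3,4,6,7]$, so that $\mu^\vee=000000111$ and
$\la^\vee=100100100$. There are three caps, all leaves, with capacities $0,1,2$. The admissible
labellings are $(0,0,0)$ and $(0,1,2)$. The hypothesis of Theorem~\ref{T:main}(1) fails, but the
inequality still forces $h^\Delta_{\mu,\la}=1+u^3$. Thus $P(\la)$ occurs in degrees $3$ and $6$, and
parity vanishing fails even for the minimal resolution.

(3) Let $\mu=[3,4,5,7,8]$ and $\la=[0,1,3,5,6]$, as in \cite[Example~3.5.4(1)]{BK}. Then
$b^\Delta_{\mu,\la}=u+u^2$, whereas $h^\Delta_{\mu,\la}=0$ by Lemma~\ref{L:vanishing}.
\end{example}

\section{Extensions Between Simple Modules}\label{S:simples}

\subsection{A Spectral Sequence}
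The argument in this subsection follows the pattern of \cite{CPS}.

\begin{lemma}\label{L:spectral}
For $M,N\in\F$ there is a spectral sequence converging to $\Ext^\bullet(M,N)$ whose first page is
\[
\bigoplus_{\nu\in X_n^+}\Ext^\bullet(M,\nabla(\nu))\otimes\Ext^\bullet(\Delta(\nu),N),
\]
and whose differentials raise the total degree by one.
\end{lemma}

\begin{proof}
The relative cochain complex computing $\Ext^\bullet(M,N)$ can be written as
\[
\Hom_{\fg_0}\bigl(S^\bullet(\fg_1)\otimes M,\ S^\bullet(\fg_{-1}^*)\otimes N\bigr).
\]
It is finite-dimensional in each degree. Brackets of odd elements lie in $\fg_0$, so the differential
is a sum of four terms, given by the actions of $\fg_{\pm1}$ on $M$ and on $N$. Grade the cochains by
the eigenvalue of the identity matrix of $\gl(n)$ on the source, which is also its eigenvalue on the
target. The action of $\fg_1$ on $M$ and the action of $\fg_{-1}$ on $N$ preserve this grading, and
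the other two terms raise it by two. The resulting filtration has first page
$\Hom_{\fg_0}(\HH_\bullet(\fg_1,M),\HH^\bullet(\fg_{-1},N))$. Now use \eqref{E:shapiro}.
\end{proof}

\begin{theorem}\label{T:simples}
Let $\la,\mu\in X_n^+$. Suppose all runs of $\la$, except possibly the leftmost, are even. Suppose also
that every segment of $\mu$ with an odd gap begins to the left of all dots of $\la$. Then
\[
\sum_{d\ge0}\dim\Ext^d(L(\la),L(\mu))\,t^d
=\sum_{\nu\in X_n^+}t^{\,|\nu|-(|\la|+|\mu|)/2}\;b^\nabla_{\nu,\la}(t^{-1})\;b^\Delta_{\nu,\mu}(t^{-1}).
\]
\end{theorem}

\begin{proof}
By Theorem~\ref{T:main}(2), $h^\nabla_{\nu,\la}=b^\nabla_{\nu,\la}$ for all $\nu$, and by
\eqref{E:parity} this polynomial is even. Suppose it is nonzero. By Lemma~\ref{L:basic}(1),
$|\nu|\equiv|\la|\pmod2$ and $\nu$ has no dot to the left of the leftmost dot of $\la$. So each segment
of $\mu$ with an odd gap contains an empty position of $\nu$ which has all $n$ dots of $\nu$ on its
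right. Theorem~\ref{T:main}(1) gives $h^\Delta_{\nu,\mu}=b^\Delta_{\nu,\mu}$. Thus the right-hand side
is the Poincar\'e series of the first page in Lemma~\ref{L:spectral}.

Compute $b^\Delta_{\nu,\mu}$ on an interval whose two ends are empty in both diagrams. Then each $s_i$
occurring in \eqref{E:parity} is congruent to $n$, and the numbers $z_\alpha(j_i)$ depend only on
$\mu$. The last run contributes nothing, since $z_\alpha(j_r)=n$. So the parity of the exponents of
$b^\Delta_{\nu,\mu}$ does not depend on $\nu$. It follows that the first page is concentrated in total
degrees of one parity, and the spectral sequence degenerates.
\end{proof}

\subsection{Doubled Weights}
The \emph{double} of a word is obtained by repeating each letter. The diagram of the weight
$\la^{(2)}$ defined in the introduction is the double of the diagram of $\la$: a dot at $p$ becomes
two dots at $2p$ and $2p+1$.

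\begin{lemma}\label{L:double}
Let $\alpha$ be the double of $\alpha_0$. Then $b_{\beta,\alpha}=0$ unless $z_\beta(p)$ is even for
every $1$ of $\beta$. If $\beta$ is the double of $\beta_0$, then
$b_{\beta,\alpha}(u)=P_{\beta_0,\alpha_0}(u^4)$.
\end{lemma}

\begin{proof}
Each cap of $\alpha_0$ gives two nested caps of $\alpha$, an inner one $x$ with $|x|$ odd and an outer
one $x^+=x+1$ with $|x^+|$ even. Also $z_\alpha(w)$ is even, so $s(w)\equiv\phi(w)\pmod2$, for every
cap $w$.

Suppose an admissible labelling has an odd label. Among the caps with odd label, let $w$ be the one
whose left end is furthest to the left. By (L1) it is an outer cap. Since $\phi(w)\neq0$, the cap
$w^-$ exists. By the choice of $w$, both $\phi(w^-)$ and $\phi(w^+)$ are even. So $\tau(w)$ is odd,
and (L2) gives a contradiction.

Thus all labels are even, and the first claim follows from (L1). For a labelling with even labels we
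have $\tau(w)\equiv|w|\pmod 2$. So (L3) is vacuous, and (L2) says that each inner cap has the same
label as its outer cap. If $\beta$ is the double of $\beta_0$, the capacities of the leaves are doubled.
The admissible labellings are then obtained from the labellings of $(\beta_0,\alpha_0)$ by doubling
each label and using it twice.
\end{proof}

We recall the results for $\gl(k|k)$. For $\la\in X_k^+$ let $\mathsf L(\la)$ be the simple module
whose $\gl(k|k)_{-1}$-invariants form the simple $\gl(k)\oplus\gl(k)$-module of highest weight
$(\la_1,\dots,\la_k\,|-\la_k,\dots,-\la_1)$. These are the simple modules in the principal block. By
\cite[Theorem~4.51, Corollary~4.52]{Bru}, in the form given by \cite[Section~5]{BS2} and \cite{BS4},
\begin{equation}\label{E:gl}
\sum_d\dim\Ext^d(\mathsf L(\la),\mathsf L(\mu))\,t^d
=\sum_{\nu\in X_k^+}t^{2|\nu|-|\la|-|\mu|}P_{\nu,\la}(t^{-2})P_{\nu,\mu}(t^{-2}).
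\end{equation}

\begin{theorem}\label{T:frobenius}
For all $\la,\mu\in X_k^+$ the groups $\Ext^\bullet_{\fp(2k)}(L(\la^{(2)}),L(\mu^{(2)}))$ vanish in odd
degrees, and
\[
\dim\Ext^{2d}_{\fp(2k)}\bigl(L(\la^{(2)}),L(\mu^{(2)})\bigr)
=\dim\Ext^d_{\gl(k|k)}\bigl(\mathsf L(\la),\mathsf L(\mu)\bigr).
\]
\end{theorem}

\begin{proof}
Theorem~\ref{T:simples} applies to $\la^{(2)}$ and $\mu^{(2)}$. Suppose $\xi\in X_{2k}^+$ indexes a
nonzero term, and read all words on an interval of the form $[2a,2b+1]$. By Lemma~\ref{L:double},
every $1$ of $\xi$ has an even number of $0$'s on its left, and every $0$ of $\xi$ has an even number of
$1$'s on its right. Since $\xi$ has an even number of each letter, $\xi=\nu^{(2)}$ for some
$\nu\in X_k^+$. By Lemma~\ref{L:double} again, the term indexed by $\nu^{(2)}$ is
\[
t^{4|\nu|-2|\la|-2|\mu|}P_{\nu,\la}(t^{-4})P_{\nu^\vee,\mu^\vee}(t^{-4}).
\]
Finally, $P_{\nu^\vee,\mu^\vee}=P_{\nu,\mu}$. Indeed, both vanish unless $\nu_i\ge\mu_i$ for all $i$. The
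caps using borrowed $0$'s have label zero, and $\vee$ reflects the other caps and preserves the
capacities of their leaves. Now compare with \eqref{E:gl}.
\end{proof}

\section{Minimality and Kazhdan-Lusztig Theory}\label{S:minimality}

\subsection{Reductions}\label{SS:reductions}
Let $S_\mu(t)$ be the generating function for the number of indecomposable summands in the terms of the
Boe-Kujawa resolution of $\Delta(\mu)$. By \cite[Theorem~4.3.1]{BK} it is the product of the series
$S_\ell(t)$, where $\ell$ ranges over the sizes of the runs of $\mu$, and
\begin{equation}\label{E:S}
S_0=S_1=1,\qquad S_\ell=S_{\ell-1}+tS_2S_{\ell-2}\quad(\ell\ge2).
\end{equation}
Let $T_\mu(t)=\sum_{\la,d}\dim\Ext^d(\Delta(\mu),L(\la))t^d$ be the corresponding series for the minimal
resolution. The Boe-Kujawa resolution is minimal if and only if $T_\mu=S_\mu$.

Suppose the leftmost dot of $\mu$ is at $j$. We allow two steps on a pair $(\mu,\la)$.
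\begin{itemize}
\item If $\la$ has a left-isolated dot at $j$, we may \emph{cancel}: delete positions $j-1,j$ from both
diagrams. The \emph{cost} of this step is the number of dots of $\la$ to the left of $j$.
\item If $\mu$ has a dot at $j+1$, we may \emph{slide}: move the dots of $\mu$ at $j,j+1$ to $j-1,j$.
\end{itemize}
A \emph{reduction} is a sequence of steps which ends with no dots. Let $r_{\mu,\la}(u)$ count the
reductions of $(\mu,\la)$ by total cost. A slide lowers $m$ by one and a cancellation lowers it by its
cost, so a reduction of cost $k$ has $m-k$ slides. Theorem~\ref{T:recursion}(1) and induction on $n$
and $m$ give
\begin{equation}\label{E:r}
h^\Delta_{\mu,\la}\preceq r_{\mu,\la}.
\end{equation}

A sequence of steps applied to $\mu$ alone, and ending with no dots, is a reduction for exactly one
$\la$. This weight is found by reinserting the deleted letters. Count these sequences by their number
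of slides, and separate them according to the first step. This gives the recursion satisfied by
$S_\mu$ in \eqref{E:S}, and the recursion determines the series by induction on $n$ and on the degree.
So the sequences are counted by $S_\mu(t)$. Consequently
\begin{equation}\label{E:criterion}
T_\mu=S_\mu\iff h^\Delta_{\mu,\la}=r_{\mu,\la}\text{ for all }\la .
\end{equation}

Let $o$ be the number of odd runs of $\mu$ and let $e=(n-o)/2$. By \cite[Theorem~5.4.1]{BK} the
$z$-complexity of $\Delta(\mu)$ is $e$. So for $e>0$ the number of summands in degree $d$ of the minimal
resolution is $O(d^{e-1})$ but not $O(d^{e-2})$. We first show that Theorem~\ref{T:main} computes all
but a lower order part of it.

\begin{prop}\label{P:generic}
Fix $\mu\in X_n^+$. In degree $d$ of the minimal projective resolution of $\Delta(\mu)$, the number of
summands $P(\la)$ for which the hypothesis of Theorem~\ref{T:main}(1) fails is $O(d^{e-2})$.
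\end{prop}

\begin{proof}
After a slide, the two dots which moved are cancelled before any other dot is touched. So a sequence
of steps amounts to a set of disjoint pairs of adjacent dots of $\mu$, together with a positive number
of slides for each pair. There are at most $e$ pairs. Let $C$ be the distance between the outermost
dots of $\mu$. All but $O(d^{e-2})$ of the sequences with $d$ slides have $e$ pairs, each of which slides
more than $C$ times.

Consider the weight $\la$ of such a sequence. In each deletion and reinsertion keep the letters on the
right in place, so that reinsertion only moves dots to the left. Then the unpaired dots of $\mu$ are
dots of $\la$, and all other dots of $\la$ lie to the left of all dots of $\mu$. Each run of $\mu$ has at
most one unpaired dot. If a segment of $\la$ were filled by dots of $\mu$, its first position and the
position just after it would be two unpaired dots in one run. So the hypothesis holds for $\la$, and
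the result follows from \eqref{E:r}.
\end{proof}

\subsection{Minimality}

\begin{theorem}\label{T:minimal}
The Boe-Kujawa resolution of $\Delta(\mu)$ is minimal if and only if there are no integers $a$ and
$p\ge a+3$ such that $\mu$ has dots at $a$, $a+1$, $a+2$, $p$ and $p+1$.
\end{theorem}

\begin{proof}
Call five such dots an \emph{obstruction}. We begin with two simplifications. If $\mu=\gamma^{[j]}$ has
an isolated dot at $j$, then $S_\mu=S_\gamma$, and $T_\mu=T_\gamma$ by Theorem~\ref{T:recursion}(1). So we
may assume $\mu$ has no isolated dots. Next, let $\gamma$ be $\mu$ with its leftmost dot erased, and let
$\mu'$ be the result of a slide. Theorem~\ref{T:recursion}(1) and \eqref{E:S} give, coefficientwise,
\[
T_\mu\le T_\gamma+tT_{\mu'}\le S_\gamma+tS_{\mu'}=S_\mu,
\]
where the terms with $\mu'$ are omitted if no slide is possible. Hence $T_\mu=S_\mu$ implies
$T_\gamma=S_\gamma$.

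Suppose $\mu$ has an obstruction. To prove $T_\mu\ne S_\mu$ we may erase leftmost dots for as long as an
obstruction remains. After a translation we then have $\mu=[3,4,5,p,p+1,\dots]$ with $p\ge6$. Let
$\la=[0,1,3,5,6,\dots]$, with the same remaining dots as $\mu$. Three slides followed by three
cancellations turn $(\mu,\la)$ into a translate of
\[
\bigl([p,p+1,\dots],\ [5,6,\dots]\bigr).
\]
After $p-5$ more slides the two diagrams agree, and all their dots can be cancelled. So
$r_{\mu,\la}\neq0$. But $h^\Delta_{\mu,\la}=0$ by Lemma~\ref{L:vanishing} with $j=4$. By
\eqref{E:criterion} the resolution is not minimal.

Now suppose $\mu$ has no obstruction, and $n>0$. All its runs have size two, except that the rightmost
may have size $3$ or $4$. By \eqref{E:r} and \eqref{E:criterion}, it suffices to show that all reductions
of a given pair $(\mu,\la)$ have costs of the same parity. Let $\kappa(\la)$ be the number of dots which
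remain after deleting factors $0011$ from $\la$ for as long as possible. Two such factors cannot
overlap, so the order of the deletions does not matter. We claim that a reduction has odd cost if and
only if $\kappa(\la)\ge3$.

A leftmost run of size two is removed by some slides followed by two cancellations. These have equal
costs, and together they delete a factor $0011$ from $\la$. This reduces the claim to the case where
$\mu$ is a single run of size $3$ or $4$. If the first step is a slide, the same remark shows that the
cost is even and $\kappa(\la)\le1$. The reductions which begin with a cancellation are as follows.
\[
\begin{array}{c|l|c}
\mu&\la&\text{cost}\\ \hline
{[2,3,4]}&[2,3,4]&0\\
&[0,2,3]&1\\
&[a,a+1,2],\quad a\le-1&2\\ \hline
{[3,4,5,6]}&[3,4,5,6]&0\\
&[1,3,4,6]&1\\
&[0,3,4,5]&2\\
&[a,a+1,3,6],\quad a\le0&2\\
&[a,a+1,3,4],\quad a\le-1&4
\end{array}
\]
The two weights of odd cost have no factor $0011$, so they have $\kappa\ge3$. All the others have such a
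factor, so they have $\kappa\le2$. This proves the claim and the theorem.
\end{proof}

\subsection{Kazhdan-Lusztig Theory}
Following \cite{CPS}, the category $\F$ has a \emph{Kazhdan-Lusztig theory} with respect to a function
$l:X_n^+\to\Z$ if both $\Ext^d(\Delta(\mu),L(\la))$ and $\Ext^d(L(\la),\nabla(\mu))$ vanish unless
$d\equiv l(\la)-l(\mu)\pmod2$. The next result is closely related to the failure of Koszulity proved
in \cite{Neh}.

\begin{theorem}\label{T:noKL}
If $n\ge2$, then $\F$ has no Kazhdan-Lusztig theory with respect to any function $l$.
\end{theorem}

\begin{proof}
First let $n=2$. Directly from Definition~\ref{D:admissible},
\[
b^\Delta_{[a+1,a+2],[a,a+1]}=1,\qquad b^\nabla_{[0,3],[0,1]}=1,\qquad b^\nabla_{[3,4],[0,3]}=u.
\]
The values of $m$ are $1$, $1$ and $2$. So by Theorem~\ref{T:main} each of these pairs has a nonzero
$\Ext^1$. The parity of $l$ would therefore change at each of the five steps of the cycle
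\[
[0,1],\ [0,3],\ [3,4],\ [2,3],\ [1,2],\ [0,1],
\]
which is impossible. For $n>2$, add the same $n-2$ dots on the left of each of these diagrams and apply
Lemma~\ref{L:basic}(2).
\end{proof}

\begin{thebibliography}{BKN}

\bibitem[BDE]{BDE} M.~Balagovic, Z.~Daugherty, I.~Entova-Aizenbud, I.~Halacheva, J.~Hennig, M.~S.~Im,
G.~Letzter, E.~Norton, V.~Serganova, and C.~Stroppel, \emph{Translation functors and decomposition
numbers for the periplectic Lie superalgebra $\mathfrak p(n)$}, Math. Res. Lett. \textbf{26} (2019),
643--710; arXiv:1610.08470.

\bibitem[BK]{BK} B.~D.~Boe and J.~R.~Kujawa, \emph{Complexity and support varieties for type P Lie
superalgebras}, arXiv:2001.11310.

\bibitem[BKN]{BKN} B.~D.~Boe, J.~R.~Kujawa, and D.~K.~Nakano, \emph{Cohomology and support varieties for
Lie superalgebras}, Trans. Amer. Math. Soc. \textbf{362} (2010), 6551--6590.

\bibitem[Bru]{Bru} J.~Brundan, \emph{Kazhdan-Lusztig polynomials and character formulae for the Lie
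superalgebra $\mathfrak{gl}(m|n)$}, J. Amer. Math. Soc. \textbf{16} (2003), 185--231.

\bibitem[BS2]{BS2} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's
diagram algebra II: Koszulity}, Transform. Groups \textbf{15} (2010), 1--45.

\bibitem[BS4]{BS4} J.~Brundan and C.~Stroppel, \emph{Highest weight categories arising from Khovanov's
diagram algebra IV: the general linear supergroup}, J. Eur. Math. Soc. \textbf{14} (2012), 373--419.

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, and L.~Scott, \emph{Abstract Kazhdan-Lusztig theories}, Tohoku
Math. J. \textbf{45} (1993), 511--534.

\bibitem[EQ]{EQ} A.~P.~Ellis and Y.~Qi, \emph{The differential graded odd nilHecke algebra}, Comm. Math.
Phys. \textbf{344} (2016), 275--331.

\bibitem[ES]{ES} I.~Entova-Aizenbud and V.~Serganova, \emph{Duflo-Serganova functor and superdimension
formula for the periplectic Lie superalgebra}, arXiv:1910.02294.

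\bibitem[Kin]{Kin} F.~Kinley, \emph{Koszulity in the category $\mathcal O$ of the periplectic Lie
superalgebra $\mathfrak{pe}(2)$}, arXiv:2604.10388.

\bibitem[LS]{LS} A.~Lascoux and M.-P.~Sch\"utzenberger, \emph{Polyn\^omes de Kazhdan \& Lusztig pour les
grassmanniennes}, Ast\'erisque \textbf{87--88} (1981), 249--266.

\bibitem[Neh]{Neh} J.~Nehme, \emph{Khovanov algebras for the periplectic Lie superalgebras}, Int. Math.
Res. Not. IMRN (2024).

\bibitem[Ser]{Ser} V.~Serganova, \emph{Kazhdan-Lusztig polynomials and character formula for the Lie
superalgebra $\mathfrak{gl}(m|n)$}, Selecta Math. (N.S.) \textbf{2} (1996), 607--651.

\end{thebibliography}

\end{document}
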